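\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\sus}{\Sigma}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\oHom}{\operatorname{Hom}_{\overline{\mathcal{C}}}}
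\newcommand{\add}{\operatorname{\mathsf{add}}}

\begin{document}

\title[Hearts of twin cotorsion pairs are quasi-abelian]{A short proof that hearts of twin
cotorsion pairs on triangulated categories are quasi-abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, directly from the axioms, that the heart $\ol{\CH}$ of any twin cotorsion pair on a
triangulated category $\CC$ is quasi-abelian. This contains a theorem of Shah, who assumed
$\CH=\CC^{-}$ or $\CH=\CC^{+}$, and it is the triangulated case of a theorem of Liu, Yang and
Zhou. One application of the octahedral axiom constructs cokernels in $\ol{\CH}$, and a second
shows that they are stable under pullback. No earlier result on hearts, or on semi-abelian,
exact or extriangulated categories, is used.
\end{abstract}
\maketitle

\section{Introduction}

Cotorsion pairs go back to the work of Salce \cite{Salce} on abelian groups. For a triangulated
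category $\CC$, Nakaoka \cite{Nak11} attached to each cotorsion pair an abelian subfactor
category of $\CC$, called its \emph{heart}. His construction has two classical special cases:
\begin{enumerate}[(i)]
\item the heart of a $t$-structure \cite{BBD}; and
\item the quotient of $\CC$ by a cluster-tilting subcategory \cite{KZ}.
\end{enumerate}
The quotients that Buan and Marsh \cite{BM} associated to rigid objects need not be abelian. To
include them, Nakaoka \cite{Nak13} introduced \emph{twin cotorsion pairs}. The heart of such a
pair is a quotient $\ol{\CH}$ of an intersection $\CH=\CC^{-}\cap\CC^{+}$ (see Definition
\ref{def:heart}), and he showed that it is semi-abelian \cite[Thm.~5.4]{Nak13}.

Shah \cite[Thm.~3.4]{Shah} proved that $\ol{\CH}$ has the stronger property of being
\emph{quasi-abelian} (see Definition \ref{def:qa}), provided that $\CH=\CC^{-}$ or
$\CH=\CC^{+}$. A result of this kind for exact categories is due to Liu \cite[Thm.~7.4]{Liu},
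and Hassoun and Shah \cite[Thm.~4.2]{HS} treated extriangulated categories under Shah's
hypothesis. Liu, Yang and Zhou \cite[Thm.~1.2]{LYZ} then removed the hypothesis, again for
extriangulated categories; see also \cite{LLZ} for a related class of quotients.

These proofs rest on a good deal of earlier theory. Shah starts from Nakaoka's semi-abelian
theorem, and needs two results of Rump \cite[Props.~2, 3]{Rump} on semi-abelian categories. Liu,
Yang and Zhou construct a relative extriangulated structure on $\CH$ using \cite{HLN}, pass to an
exact structure on $\ol{\CH}$ using \cite{NP}, and then show, with the cokernels constructed in
\cite{LN}, that this structure contains every kernel-cokernel pair.

In this article we give a proof for triangulated categories that needs none of this theory, not
even the existence of kernels and cokernels in $\ol{\CH}$. It applies to every twin cotorsion
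pair $((\CS,\CT),(\CU,\CV))$ (see Theorem \ref{thm:main}), and runs as follows. Up to
isomorphism, the cokernels in $\ol{\CH}$ are the morphisms with cone in $\CS$. Homotopy pullback
preserves cones. Finally, after adding a direct summand that is zero in $\ol{\CH}$, the homotopy
pullback of such a morphism lies in $\CH$ and \emph{is} the pullback in $\ol{\CH}$. Only the
proof is claimed as new, and its debts to earlier arguments are set out in Remark
\ref{rem:comparison}.

The definitions are collected in \S\ref{sec:prelim}, and the whole proof is in
\S\ref{sec:main}. In \S\ref{sec:cluster} we specialise to the quotients of Buan and Marsh.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preabelian categories}

We call a morphism a \emph{kernel} (respectively, \emph{cokernel}) if it is the kernel
(respectively, cokernel) of some morphism.

\begin{defn}\label{def:qa}\cite[p.~168]{Rump}
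An additive category is \emph{preabelian} if all its morphisms have kernels and cokernels. It is
\emph{quasi-abelian} if, in addition, every pullback of a cokernel is a cokernel and every
pushout of a kernel is a kernel.
\end{defn}

In an additive category, a pullback of $c\colon B\to D$ and $d\colon C\to D$ is the same thing as
a kernel of $(c\;\;{-d})\colon B\oplus C\to D$.

\subsection{Twin cotorsion pairs on triangulated categories}

Let $\CC$ be a triangulated category with suspension $\sus$. Subcategories are full, and
`triangle' means `distinguished triangle'. We write $\CX*\CY$ for the subcategory of objects $A$
admitting a triangle $X\to A\to Y\to\sus X$ with $X\in\CX$ and $Y\in\CY$. Given such a triangle,
a morphism out of $A$ \emph{vanishes on $X$} if its composition with $X\to A$ is zero, in which
case it factors through $A\to Y$. We use this fact and its dual without comment.

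\begin{defn}\cite[Def.~2.1]{Nak11}, \cite[Def.~2.7]{Nak13}
A \emph{cotorsion pair} on $\CC$ is a pair $(\CU,\CV)$ of additive subcategories, closed under
isomorphisms and direct summands, with $\Hom_{\CC}(\CU,\sus\CV)=0$ and $\CC=\CU*\sus\CV$. Two
cotorsion pairs form a \emph{twin cotorsion pair} $((\CS,\CT),(\CU,\CV))$ if
$\Hom_{\CC}(\CS,\sus\CV)=0$.
\end{defn}

Fix a twin cotorsion pair $((\CS,\CT),(\CU,\CV))$. If $\Hom_{\CC}(A,\sus\CV)=0$, then a triangle
exhibiting $A\in\CU*\sus\CV$ splits, and so $A\in\CU$. In particular $\CS\subseteq\CU$, and
dually $\CV\subseteq\CT$. Besides these facts, we need only
\begin{equation}\label{eqn:axioms}
\Hom_{\CC}(\sus^{-1}\CS,\CT)=0=\Hom_{\CC}(\CU,\sus\CV)
\quad\text{and}\quad
\sus^{-1}\CS*\CT=\CC=\CU*\sus\CV.
\end{equation}

\begin{defn}\label{def:heart}\cite[Def.~2.8]{Nak13}
Put
\[
\CW\coloneqq\CT\cap\CU,\qquad
\CC^{-}\coloneqq\sus^{-1}\CS*\CW,\qquad
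\CC^{+}\coloneqq\CW*\sus\CV,\qquad
\CH\coloneqq\CC^{-}\cap\CC^{+}.
\]
The \emph{heart} is the quotient $\ol{\CH}\coloneqq\CH/[\CW]$ by the ideal of morphisms that
factor through an object of $\CW$.
\end{defn}

Note that $\sus^{-1}\CS\subseteq\CC^{-}$, that $\CW\subseteq\CH$, and that $\CH$ is closed under
finite direct sums. Thus $\ol{\CH}$ is a full additive subcategory of
$\ol{\CC}\coloneqq\CC/[\CW]$. The image in $\ol{\CC}$ of a morphism $f$ is denoted by $\ol{f}$.
The letters $S,T,U,V,W$, with or without primes, always denote objects of
$\CS,\CT,\CU,\CV,\CW$, respectively.

\begin{rem}\label{rem:dual}
On $\CC^{\mathrm{op}}$, whose suspension is $\sus^{-1}$, the pair $((\CV,\CU),(\CT,\CS))$ is a
twin cotorsion pair. It has the same $\CW$, the roles of $\CC^{-}$ and $\CC^{+}$ are exchanged,
and its heart is $\ol{\CH}^{\mathrm{op}}$. Each statement below therefore has a dual that needs
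no separate proof.
\end{rem}

\section{Main result: \texorpdfstring{$\ol{\CH}$}{the heart} is always quasi-abelian}
\label{sec:main}

We keep the notation of \S\ref{sec:prelim}, and impose no further condition on $\CC$ or on the
twin cotorsion pair. We begin with a test for membership of $\CC^{-}$ and $\CC^{+}$.

\begin{lem}\label{lem:test}
Let $A$ be an object of $\CC$.
\begin{enumerate}[\upshape(i)]
\item We have $A\in\CC^{-}$ if and only if every composition $A\to T\to\sus V$ is zero. In this
case, every morphism $A\to T$ factors through $\CW$.
\item We have $A\in\CC^{+}$ if and only if every composition $\sus^{-1}S\to U\to A$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
By duality it is enough to prove (i). Suppose there is a triangle $\sus^{-1}S\to A\to W\to S$.
Any morphism $A\to T$ vanishes on $\sus^{-1}S$, so it factors through $W\in\CU$, and hence its
composition with any $T\to\sus V$ is zero.

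Conversely, suppose all these compositions are zero, and choose a triangle
$\sus^{-1}S\to A\to T\to S$. Any morphism $T\to\sus V$ vanishes on $A$, so it factors through
$S\in\CU$ and is zero. Hence $T\in\CT\cap\CU=\CW$, and $A\in\CC^{-}$.
\end{proof}

Next we identify some triangles that yield cokernels.

\begin{lem}\label{lem:right}
Let $A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}\sus A$ be a triangle in which $h$ factors
through $\CS$.
\begin{enumerate}[\upshape(i)]
\item If $B\in\CC^{-}$, then $C\in\CC^{-}$.
\item For every $M\in\CC^{+}$, the sequence $0\to\oHom(C,M)\to\oHom(B,M)\to\oHom(A,M)$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
A morphism $C\to\sus V$ that vanishes on $B$ factors through $h$, hence through
$\CS\subseteq\CU$, and so is zero. Together with Lemma \ref{lem:test}(i), this gives (i).

For (ii), choose a triangle $W\to M\xrightarrow{y}\sus V\to\sus W$. If $n\colon C\to M$ satisfies
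$\ol{ng}=0$, then $yng=0$, and so $yn=0$ by the previous paragraph. Thus $n$ factors through $W$,
which proves injectivity.

As $gf=0$, it remains to consider $m\colon B\to M$ with $\ol{mf}=0$. Write $mf=qp$ with
$p\colon A\to W'$ and $q\colon W'\to M$. Since $\sus^{-1}h$ factors through $\sus^{-1}\CS$, we
have $p\circ\sus^{-1}h=0$, so $p=rf$ for some $r\colon B\to W'$. Then $(m-qr)f=0$, so $m-qr=ng$
for some $n\colon C\to M$. Hence $\ol{m}=\ol{ng}$.
\end{proof}

The dual statement reads as follows.

\begin{lem}\label{lem:left}
Let $A\to B\to C\xrightarrow{h}\sus A$ be a triangle in which $h$ factors through $\sus\CV$.
\begin{enumerate}[\upshape(i)]
\item If $B\in\CC^{+}$, then $A\in\CC^{+}$.
\item For every $E\in\CC^{-}$, the sequence $0\to\oHom(E,A)\to\oHom(E,B)\to\oHom(E,C)$ is exact.
\end{enumerate}
\end{lem}

We can now construct kernels and cokernels in the heart.

\begin{prop}\label{prop:preabelian}
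Let $f\colon A\to B$ be a morphism in $\CH$.
\begin{enumerate}[\upshape(i)]
\item There is a morphism $g\colon B\to Z$ in $\CH$, with cone in $\CS$, such that the sequence
$0\to\oHom(Z,M)\to\oHom(B,M)\to\oHom(A,M)$ is exact for every $M\in\CC^{+}$.
\item There is a morphism $k\colon K\to A$ in $\CH$, with cone in $\sus\CV$, such that the
sequence $0\to\oHom(E,K)\to\oHom(E,A)\to\oHom(E,B)$ is exact for every $E\in\CC^{-}$.
\end{enumerate}
In particular, $\ol{g}$ is a cokernel and $\ol{k}$ is a kernel of $\ol{f}$, so $\ol{\CH}$ is
preabelian.
\end{prop}

\begin{proof}
By duality it is enough to prove (i). Choose the following triangles in turn, using
\eqref{eqn:axioms} for the second and the fourth:
\begin{gather*}
A\xrightarrow{f}B\xrightarrow{p}N\to\sus A,\qquad\quad
U\to N\xrightarrow{v}\sus V\to\sus U,\\
L\xrightarrow{l}B\xrightarrow{vp}\sus V\to\sus L,\qquad\quad
\sus^{-1}S\xrightarrow{s}L\to T\to S,\\
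\sus^{-1}S\xrightarrow{ls}B\xrightarrow{g}Z\to S.
\end{gather*}
Lemma \ref{lem:right}(i), applied to the last triangle, gives $Z\in\CC^{-}$. The octahedral axiom
for the composition $ls$ gives a triangle $T\to Z\to\sus V\to\sus T$. So every morphism $U'\to Z$
factors through $T$, and every composition $\sus^{-1}S'\to U'\to Z$ is zero. By Lemma
\ref{lem:test}(ii) we have $Z\in\CC^{+}$, and thus $Z\in\CH$.

Let $M\in\CC^{+}$. Since $\Hom_{\CC}(\sus^{-1}S,\CW)=0$, Lemma \ref{lem:right}(ii) shows that
$\ol{g}$ identifies $\oHom(Z,M)$ with the group of those $\ol{m}\colon B\to M$ for which $mls=0$.
It therefore suffices to check that $mls=0$ if and only if $\ol{mf}=0$.

Suppose $mls=0$, so that $ml$ factors through $T$. As $vpf=0$, the morphism $f$ factors through
$l$, and hence $mf$ factors through $T$. Since $A\in\CC^{-}$, Lemma \ref{lem:test}(i) gives
$\ol{mf}=0$.

Suppose $\ol{mf}=0$, and choose a triangle $W\to M\xrightarrow{y}\sus V'\to\sus W$. Then $ymf=0$,
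so $ym$ factors through $p$, and even through $vp$ because $\Hom_{\CC}(U,\sus V')=0$. Hence
$yml=0$, so $ml$ factors through $W$, and $mls=0$.
\end{proof}

\begin{cor}\label{cor:cokernels}
The cokernels in $\ol{\CH}$ are precisely the morphisms $\varphi\circ\ol{d}$, where $\varphi$ is
an isomorphism in $\ol{\CH}$ and $d$ is a morphism in $\CH$ with cone in $\CS$.
\end{cor}

\begin{proof}
Every cokernel has this form by Proposition \ref{prop:preabelian}(i). Conversely, let
$\sus^{-1}S\xrightarrow{x}C\xrightarrow{d}D\to S$ be a triangle with $C,D\in\CH$, and let
$\ol{k}$ be the kernel of $\ol{d}$ from Proposition \ref{prop:preabelian}(ii). As
$\sus^{-1}S\in\CC^{-}$ and $dx=0$, the morphism $\ol{x}$ factors through $\ol{k}$. So if
$\ol{m}\colon C\to M$ in $\ol{\CH}$ satisfies $\ol{mk}=0$, then $\ol{mx}=0$, and $\ol{m}$ factors
uniquely through $\ol{d}$ by Lemma \ref{lem:right}(ii). Thus $\ol{d}$ is a cokernel of $\ol{k}$.
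\end{proof}

\begin{thm}\label{thm:main}
The heart $\ol{\CH}$ of any twin cotorsion pair $((\CS,\CT),(\CU,\CV))$ on a triangulated
category $\CC$ is quasi-abelian. In particular, this holds if $\CH=\CC^{-}$ or $\CH=\CC^{+}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:preabelian} and Remark \ref{rem:dual}, we need only show that the
pullback of a cokernel $\ol{d}\colon C\to D$ along a morphism $\ol{c}\colon B\to D$ is a
cokernel. After composing both with an isomorphism, we may assume by Corollary
\ref{cor:cokernels} that $d$ has a cone $S\in\CS$. Choose a triangle
$W\xrightarrow{w}D\to\sus V\to\sus W$. Since $B\oplus W\cong B$ in $\ol{\CH}$, we may replace $c$
by $(c\;\;w)\colon B\oplus W\to D$, and so assume that $w$ factors through $c$.

Now form a triangle
\begin{equation}\label{eqn:pullback}
P\xrightarrow{\left(\begin{smallmatrix}a\\ b\end{smallmatrix}\right)}B\oplus C
\xrightarrow{(c\;\;{-d})}D\xrightarrow{\;h\;}\sus P.
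\end{equation}
The morphisms $\left(\begin{smallmatrix}0\\ 1\end{smallmatrix}\right)\colon C\to B\oplus C$ and
$(c\;\;{-d})$ have cones $B$ and $\sus P$, and their composition $-d$ has cone $S$. The
octahedral axiom gives a triangle $B\to S\to\sus P\xrightarrow{-\sus a}\sus B$, which rotates to
a triangle
\[
\sus^{-1}S\longrightarrow P\xrightarrow{\;a\;}B\longrightarrow S.
\]
Every morphism $P\to T$ therefore factors through $B\in\CC^{-}$, and so $P\in\CC^{-}$ by Lemma
\ref{lem:test}(i).

As $hc=0$, we have $hw=0$, so $h$ factors through $\sus V$. Lemma \ref{lem:left}, applied to
\eqref{eqn:pullback}, shows that $P\in\CC^{+}$, whence $P\in\CH$, and that
\[
\begin{tikzcd}
P\arrow{r}{\ol{a}}\arrow{d}[swap]{\ol{b}} & B\arrow{d}{\ol{c}}\\
C\arrow{r}[swap]{\ol{d}} & D
\end{tikzcd}
\]
is a pullback square in $\ol{\CH}$. Since $a$ has cone $S$, the morphism $\ol{a}$ is a cokernel
by Corollary \ref{cor:cokernels}.
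\end{proof}

Quasi-abelian categories are semi-abelian \cite[p.~169, Cor.~1]{Rump}, so Nakaoka's theorem
\cite[Thm.~5.4]{Nak13} now follows as a consequence.

\begin{rem}\label{rem:comparison}
Although no earlier result on hearts was invoked, each step has an antecedent.
\begin{enumerate}[(i)]
\item For a single cotorsion pair, a test like Lemma \ref{lem:test} is used by Abe and Nakaoka
\cite[Cor.~3.3, Lem.~4.1]{AN}. Lemmas \ref{lem:right} and \ref{lem:left} are one-sided relatives
of \cite[Lem.~3.6]{LYZ}.
\item The conclusion of Proposition \ref{prop:preabelian} is essentially due to Nakaoka
\cite[\S\S3--4, Lem.~5.1]{Nak13}. He first builds a cokernel in $\CC^{-}$ and then reflects it
into $\CC^{+}$. Our construction does both at once.
\item The triangle \eqref{eqn:pullback} is the usual homotopy pullback \cite[\S1.4]{Neeman}. Shah
also pulls back a morphism with cone in $\CS$ inside $\CC$. He obtains an object of $\CC^{-}$,
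which his hypothesis places in $\CH$, and then compares it with the pullback in $\ol{\CH}$ by
means of semi-abelianness. In the proof of \cite[Thm.~3.9]{LYZ}, a cokernel is pulled back along
$w\colon W\to D$ alone, in order to realise a kernel-cokernel pair by a conflation. Pulling back
along $(c\;\;w)$ produces the required pullback immediately. This is what allows us to dispense
with Shah's hypothesis, with his comparison step, and with the exact structure of \cite{LYZ}.
\end{enumerate}
Our argument takes cones of arbitrary morphisms, so it does not reprove the result of \cite{LYZ}
for general extriangulated categories.
\end{rem}

\section{An application to the cluster category}\label{sec:cluster}

Let $\CC$ be a $\Hom$-finite, Krull-Schmidt, triangulated category over a field, with a Serre
functor $\nu$; cluster categories are examples. Let $R\in\CC$ satisfy $\Hom_{\CC}(R,\sus R)=0$,
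and let $\CX_{R}$ consist of the objects $X$ with $\Hom_{\CC}(R,X)=0$. We write $\add R$ for the
closure of $R$ under finite direct sums and direct summands. We recover \cite[Thm.~5.5]{Shah},
together with a description of the kernels and cokernels.

\begin{cor}
The category $\CC/[\CX_{R}]$ is quasi-abelian. Up to composition with isomorphisms, its cokernels
are the images of the morphisms of $\CC$ with cone in $\add\sus R$, and its kernels are the images
of those with cone in $\add\nu R$.
\end{cor}

\begin{proof}
By \cite[Exam.~2.10]{Nak13} (see also the proof of \cite[Lem.~5.4]{Shah}), the pair
$((\add\sus R,\CX_{R}),(\CX_{R},\add\sus^{-1}\nu R))$ is a twin cotorsion pair. Here
$\CT=\CU=\CW=\CX_{R}$, so $\CH=\CC$ by \eqref{eqn:axioms}. Now apply Theorem \ref{thm:main},
Corollary \ref{cor:cokernels} and the dual of the latter.
\end{proof}

\end{document}
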